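\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{\Large\bf Demazure products for Kac--Moody affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\WT}{W_{\CT}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\oC}{\overline{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\QBG}{\mathrm{QBG}}
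\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\df}{\mathrm{def}}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the product of two double coset basis elements in the Iwahori--Hecke algebra of a Kac--Moody group over a local field. It holds for every generalized Cartan matrix and for unequal parameters. It shows that the structure constants are polynomials in the $q_i-1$ and $q_i'-1$ with nonnegative integer coefficients, as conjectured by Bardy-Panse, Gaussent and Rousseau. Exactly one term survives at $q=0$, which proves the conjecture of Muthiah and Pusk\'as that this specialization defines a Demazure product. We compute this product by shortest paths in the quantum Bruhat graph, extending Schremmer's formula to all Kac--Moody types. The method adapts the limit computation of Kouno, Naito, Orr and Sagaki for the double affine Hecke algebra.
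\end{abstract}

\section{Introduction.}

Let $G$ be an almost split Kac--Moody group over a nonarchimedean local field, with Weyl group $W$, coweight lattice $Y$ and Tits cone $\CT$. Its Iwahori--Hecke algebra $\CH$ was constructed by Braverman, Kazhdan and Patnaik \cite{BKP} for untwisted loop groups, and by Bardy-Panse, Gaussent and Rousseau \cite{BPGR} in general. For loop groups it is a variant of the double affine Hecke algebra. It has a basis of double cosets $T_x$, indexed by the semigroup $\WT=(Y\cap\CT)\rtimes W$. We study the expansion
\begin{equation}\label{E:str}
T_xT_y=\sum_{z\in\WT}N_{x,y}^{z}\,T_z .
\end{equation}
The integers $N_{x,y}^z$ depend on parameters $q_i,q_i'$ attached to the simple roots. For split $G$, all the parameters equal the size $q$ of the residue field.

If $W$ is finite, then $\WT$ is an extended affine Weyl group, and induction on a reduced word gives two basic facts:
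\begin{enumerate}
\item[(i)] $N_{x,y}^z$ is a polynomial in the $q_i-1$ and $q_i'-1$ with nonnegative integer coefficients;
\item[(ii)] when the parameters are set to $0$, the sum \eqref{E:str} reduces to one term $\pm T_{x*y}$. The element $x*y$ is called the Demazure product.
\end{enumerate}
If $W$ is infinite, there are no reduced words. A bounded segment can cross infinitely many walls, and the available expressions for $T_x$ involve the inverses $T_{s_i}^{-1}$, which have a pole at $q=0$.

Muthiah \cite{Mu} proved that $N_{x,y}^z$ is a polynomial in $q$ for split $G$. Statement (i) was conjectured for all $G$ by Bardy-Panse, Gaussent and Rousseau. Bardy-Panse and Rousseau \cite{BPR} proved it when $x$ and $y$ are generic in their sense, which covers the affine and strictly hyperbolic types. Statement (ii) was conjectured by Muthiah and Pusk\'as \cite{MP}, as part of a program to develop Coxeter theory for $\WT$. To our knowledge, both conjectures have been open in general. We prove them, and we determine $x*y$.

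\subsection{Demazure products and the quantum Bruhat graph.}
For finite $W$, Schremmer \cite{Sch} expressed $x*y$ through the quantum Bruhat graph $\QBG(W)$ of \cite{BFP}. His formula uses the fact that all shortest paths between two vertices have the same weight \cite{BFP,Pos}. Dean \cite{De} proposed the same formula as a definition of $x*y$ in the double affine setting. He showed that it is well defined and associative in type $\widehat{SL}_2$ at level greater than one, and that it agrees with the examples of \cite{MP}. We show that it is well defined and agrees with the Hecke algebra in all types and at all levels.

\subsection{The method.}
Kouno, Naito, Orr and Sagaki \cite{KNOS} computed the $\mathsf{t}\to0$ limit of certain Cherednik operators of the form $T_{x^{-1}}^{-1}\pi T_y$. They factor such an operator into rank one operators indexed by inversion sets. They then distribute a monomial normalization among the factors, so that each factor becomes regular at $\mathsf{t}=0$. The terms that survive are walks in the quantum Bruhat graph.

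That paper treats finite $W$, and we use none of its theorems. But its factorization stays finite when $W$ is infinite, since every $T_x$ can be written as $T_uT_{t_\lambda}T_w^{-1}$ with $u,w\in W$. We let the rank one factors depend on a point, and we move this point along a segment. The product then changes at finitely many walls only. After a monomial normalization each change is regular at $q=0$, and the surviving term is again governed by the quantum Bruhat graph.

Several other ingredients have antecedents. Our point-dependent factors are close to the truncated Demazure--Lusztig operators of \cite{SSV}. The folded segments that arise are a form of the Hecke paths of \cite{KM,GR}, which \cite{BPR} uses geometrically, and of the alcove walks of \cite{Ram}. The sorting argument in Proposition~\ref{P:reg} follows \cite{Dy2,BFP}.

\subsection{Our results.}
The group $Y\rtimes W$ acts on $V=Y\otimes\BR$ by affine maps. Each wall $M\subset V$ has a reflection $r_M$ and a parameter $q_M$, equal to some $q_i$ or $q_i'$.

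\subsubsection{Product formula.}
Given $x,y\in\WT$, choose generic points $c,b,a$ of the fundamental chamber near $0$, each much nearer than the one before. Travel along the segment from $xb$ to $a$, carrying an element $z$ which is initially $xy$. Call a wall $M$ \emph{active} if, when we reach it, $zc$ lies on the same side of $M$ as $a$. At an active wall we may \emph{fold}, replacing $z$ by $r_Mz$, or \emph{skip}, leaving $z$ unchanged. Let $\bM$ be the sequence of walls at which we fold, $\Sk(\bM)$ the set of skipped walls, and $z(\bM)$ the final element.

\begin{ithm}[= Theorem~\ref{T:prod}]\label{ithm1}
For all $x,y\in\WT$ there are finitely many $\bM$, and
\[
T_xT_y=\sum_{\bM}\ \prod_{M\in\bM}(q_M-1)\prod_{M\in\Sk(\bM)}q_M\cdot T_{z(\bM)} .
\]
In particular, {\rm(i)} holds. Every $z$ with $N_{x,y}^z\ne0$ satisfies $z\ge xy$ in the Bruhat order.
\end{ithm}

\subsubsection{Demazure product.}
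Let $x*y$ be the element obtained by folding at every active wall, and let $\ell$ be the length function on $\WT$.

\begin{ithm}[= Theorem~\ref{T:dem}]\label{ithm2}
When all parameters are set to $0$, we have $T_xT_y=(-1)^{\ell(x)+\ell(y)-\ell(x*y)}T_{x*y}$. The operation $*$ is associative.
\end{ithm}

\subsubsection{Quantum Bruhat graph formula.}
An element $x\in\WT$ has many decompositions $x=ut_\lambda w^{-1}$ with $u,w\in W$ and $\lambda\in Y$. Those that maximize $\ell(u)+2\rho(\lambda)-\ell(w)$ are called \emph{length positive}.

\begin{ithm}[= Proposition~\ref{P:reg} and Theorem~\ref{T:qbg}]\label{ithm3}
All shortest paths from $w$ to $u$ in $\QBG(W)$ have the same weight $\wt(w\Rightarrow u)$. Choose length positive decompositions $x=u_1t_{\lambda_1}w_1^{-1}$ and $y=u_2t_{\lambda_2}w_2^{-1}$ for which the distance $d(w_1\Rightarrow u_2)$ is minimal. Then
\begin{align*}
x*y&=u_1\,t_{\lambda_1+\lambda_2-\wt(w_1\Rightarrow u_2)}\,w_2^{-1},\\
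\ell(x*y)&=\ell(x)+\ell(y)-d(w_1\Rightarrow u_2).
\end{align*}
\end{ithm}

Appendix~\ref{A:ex} treats type $\widehat{SL}_2$ and checks an example against the Bernstein relation. Appendix~\ref{A:L} proves the facts about length that we need.

\subsection{A remaining question.}
In a Coxeter group, $x*y$ is also the largest of the products $x'y'$ with $x'\le x$ and $y'\le y$. We do not prove this characterization for $\WT$.

\section{Basic notation.}

\subsection{Root datum.}
Let $I$ be a finite set and $Y$ a lattice. Let $(\alpha_i^\vee)_{i\in I}$ in $Y$ and $(\alpha_i)_{i\in I}$ in $\mathrm{Hom}(Y,\BZ)$ be linearly independent families such that $(\alpha_j(\alpha_i^\vee))$ is a generalized Cartan matrix. Let $W=\langle s_i\rangle$ be the Weyl group, acting on $V=Y\otimes\BR$, and let $\Delta=\Delta^+\sqcup(-\Delta^+)$ be the set of real roots. Put $\Inv(u)=\Delta^+\cap u(-\Delta^+)$. For a statement $P$, let $[P]$ be $1$ if $P$ holds and $0$ otherwise.

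Let $C=\{p\in V\mid\alpha_i(p)>0\text{ for all }i\}$, and let $\CT=W\oC$ be the Tits cone. We use the following standard facts \cite[\S3.12]{Kac}. The cone $\CT$ is convex, with fundamental domain $\oC$. The stabilizer of $p\in\oC$ is generated by the $s_i$ with $\alpha_i(p)=0$. If $u$ is the shortest element with $p\in u\oC$, then $\Inv(u)=\{\beta\in\Delta^+\mid\beta(p)<0\}$.

\subsection{Walls and alcoves.}
The group $\tW=Y\rtimes W$ acts on $V$ by $t_\mu w(p)=\mu+wp$. The linear part of $g\in\tW$ is denoted by $\bar g$. Put $\WT=\{g\in\tW\mid g(0)\in\CT\}$.

An \emph{affine root} is a function $\phi=\beta-n$ on $V$, with $\beta\in\Delta$ and $n\in\BZ$. We write $\bar\phi=\beta$. The zero set of $\phi$ is a \emph{wall} $M$ of direction $\pm\beta$, with reflection $r_M=t_{n\beta^\vee}s_\beta$. A point is \emph{generic} if it lies on no wall. The set $V^\circ$ of generic points is $\tW$-stable and has full measure.

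The fundamental alcove $C_0$ is the germ of $C$ at $0$. The sign of $\phi$ on $C_0$ is the sign of $\phi(\varepsilon p)$ for $p\in C$ and small $\varepsilon>0$. Thus
\begin{equation}\label{E:side}
\beta-n<0\text{ on }C_0\iff n\ge[\beta>0].
\end{equation}
The Bruhat order on $\WT$ \cite{BKP,Mu} is generated by the relations $z<r_Mz$, where $M$ does not separate $C_0$ from $zC_0$.

\subsection{Parameters.}
Take one indeterminate $\sv_M$ for each $\tW$-orbit of walls. Put $q_M=\sv_M^2$ and $\xi_M=\sv_M-\sv_M^{-1}$. For $M=\{\alpha_i=n\}$ we write $\sv_{i,n}$ and $\xi_{i,n}$. These depend only on the parity of $n$, and not even on that if $\alpha_i(Y)=\BZ$. Every $q_M$ equals some $q_i=\sv_{i,0}^2$ or $q_i'=\sv_{i,1}^2$.

Let $\Gamma$ be the group of monomials in the $\sv_M$ with rational exponents, and let $R=\BZ[\Gamma]$. Fix a homomorphism $\delta:Y\to\Gamma$ with $\delta(\alpha_i^\vee)=\sv_{i,0}\sv_{i,1}$. Let $2\rho(\lambda)$ be the total degree of $\delta(\lambda)$, so that $\rho(\alpha_i^\vee)=1$.

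\subsection{Quantum Bruhat graph.}
The graph $\QBG(W)$ has vertex set $W$. For $\gamma\in\Delta^+$ there is an edge $w\to ws_\gamma$ of weight $0$ if $\ell(ws_\gamma)=\ell(w)+1$, and an edge of weight $\gamma^\vee$ if $\ell(ws_\gamma)=\ell(w)+1-2\rho(\gamma^\vee)$. The weight of a path is the sum of the weights of its edges. A path from $w$ to $u$ with $d$ edges and weight $\eta$ satisfies
\begin{equation}\label{E:path}
d=\ell(u)-\ell(w)+2\rho(\eta).
\end{equation}
Since $w\to ws_i$ is always an edge, the distance $d(w\Rightarrow u)$ is finite. Since there are finitely many elements of each length, each vertex has finitely many outgoing edges.

\subsection{Bernstein--Lusztig algebra.}
Let $\CB$ be the $R$-algebra generated by units $H_i$ $(i\in I)$ and $Z^\lambda$ $(\lambda\in Y)$. The relations are the braid relations for the $H_i$, together with $H_i-H_i^{-1}=\xi_{i,0}$, $Z^\lambda Z^\mu=Z^{\lambda+\mu}$, and
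\begin{equation}\label{E:bern}
Z^\mu H_i-H_iZ^{s_i\mu}=\frac{\xi_{i,0}+\xi_{i,1}Z^{-\alpha_i^\vee}}{1-Z^{-2\alpha_i^\vee}}\,(Z^\mu-Z^{s_i\mu}).
\end{equation}
For $w\in W$, let $H_w$ be the product of the $H_i$ along a reduced word. The elements $Z^\lambda H_w$ form an $R$-basis of $\CB$ \cite{BPGR}. The fraction in \eqref{E:bern} takes the value $\sv_{i,0}$ at $Z^{\alpha_i^\vee}=\sv_{i,0}\sv_{i,1}$. Hence there is a character
\[
\chi:\CB\to R,\qquad\chi(H_i)=\sv_{i,0},\quad\chi(Z^\lambda)=\delta(\lambda).
\]

\subsection{Decompositions and length.}
A \emph{decomposition} of $g\in\tW$ is a triple $(u,\lambda,w)\in W\times Y\times W$ with $g=ut_\lambda w^{-1}$. There is exactly one for each $u\in W$. Put
\[
L(u,\lambda,w)=\ell(u)+2\rho(\lambda)-\ell(w).
\]
Following \cite{Sch}, we call the decomposition \emph{length positive} if
\begin{equation}\label{E:LP}
\beta(\lambda)+[u\beta<0]-[w\beta<0]\ge0\qquad\text{for all }\beta\in\Delta^+ .
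\end{equation}
We call it \emph{standard} if, in addition, $\lambda$ is dominant. Each $x\in\WT$ has exactly one decomposition in which $\lambda$ is dominant and $w$ is minimal in its coset modulo the stabilizer of $\lambda$. This \emph{minimal} decomposition is standard.

\begin{prop}\label{P:L}\mbox{}
\begin{enumerate}
\item[\rm(1)] For $x\in\WT$, the element $H_x:=H_uZ^\lambda H_w^{-1}$ and the number $\ell(x):=L(u,\lambda,w)$ are the same for all standard decompositions of $x$.
\item[\rm(2)] Every decomposition of $x\in\WT$ has $L\le\ell(x)$, with equality exactly when it is length positive.
\item[\rm(3)] Let $u\in W$ and $\gamma\in\Delta^+$, and let $n\ge[u\gamma>0]$ be an integer. Then $\ell(u)-\ell(us_\gamma)+2n\rho(\gamma^\vee)\ge1$. Equality holds exactly when $us_\gamma\to u$ is an edge of $\QBG(W)$ of weight $n\gamma^\vee$.
\item[\rm(4)] Let $g\in\tW$, and let $M$ separate $C_0$ from $gC_0$. For every decomposition of $r_Mg$, there is a decomposition of $g$ for which $L$ is larger by at least $1$.
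\end{enumerate}
\end{prop}

The proof is given in Appendix~\ref{A:L}. Up to conventions, $\ell$ is the length function of Muthiah and Orr \cite{MO}. Parts (2) and (4) recover their theorem that it is strictly increasing for the Bruhat order.

\subsection{Double coset basis.}
For $x\in\WT$ put $T_x=\chi(H_x)H_x$. These elements are linearly independent over the domain $R$, because they become distinct elements of $\tW$ when every $\sv_M$ is set to $1$.

They specialize to the double cosets. Indeed, we use the following two results of \cite{BPGR}. First, the Iwahori--Hecke algebra of $G$ embeds in a real specialization of $\CB$, with $T_{s_i}\mapsto\sv_{i,0}H_i$ and $T_{t_\lambda}\mapsto\delta(\lambda)Z^\lambda$ for dominant $\lambda$. Second, the double cosets satisfy $T_xT_{s_i}=T_{xs_i}$ if $x<xs_i$, and $T_{s_i}T_x=T_{s_ix}$ if $x<s_ix$. Let $(u,\lambda,w)$ be the minimal decomposition of $x$. Applying the second result along reduced words for $w$ and $u$ gives $T_{t_\lambda w^{-1}}T_w=T_{t_\lambda}$ and $T_uT_{t_\lambda w^{-1}}=T_x$. So the double coset of $x$ maps to $\chi(H_x)H_x$. It therefore suffices to work in $\CB$.

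\section{Product formula via the Bernstein--Lusztig algebra.}

\subsection{Rank one factors.}
For $p\in V$ with $\alpha_i(p)\notin\BZ$, define $\sG_i(p)\in\CB$ as follows. It depends only on $\lfloor\alpha_i(p)\rfloor$. It equals $H_i$ if $0<\alpha_i(p)<1$, and it increases by $\xi_{i,n}Z^{n\alpha_i^\vee}$ when $\alpha_i(p)$ increases through the integer $n$. In particular, $\sG_i(p)=H_i^{-1}$ if $-1<\alpha_i(p)<0$. We have
\begin{equation}\label{E:trans}
Z^\mu\,\sG_i(p-\mu)=\sG_i(p)\,Z^{s_i\mu}\qquad(\mu\in Y).
\end{equation}
For $0<\alpha_i(p-\mu)<1$, this is \eqref{E:bern} with its right-hand side expanded. The general case follows, since both sides jump by $\xi_{i,n}Z^{s_i\mu+n\alpha_i^\vee}$ at $\alpha_i(p)=n$. Taking a suitable $\mu\in\BZ\alpha_i^\vee$, we find that $\sG_i(p)=Z^\mu H_i^{\pm1}Z^\mu$. Thus $\sG_i(p)$ is a unit, and $\chi(\sG_i(p))\in\Gamma$.

\begin{lem}\label{L:coc}
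There is a unique map $\sG:V^\circ\times\tW\to\CB^\times$ such that $\sG(p,t_\mu)=Z^\mu$, $\sG(p,s_i)=\sG_i(p)$, and
\begin{equation}\label{E:coc}
\sG(p,gh)=\sG(p,g)\,\sG(g^{-1}p,h).
\end{equation}
\end{lem}

\begin{proof}
We check the defining relations of $\tW$. Those of $Y$ are clear, and $t_\mu s_i=s_it_{s_i\mu}$ corresponds to \eqref{E:trans}.

Each Coxeter relation has the form $s_{i_1}\cdots s_{i_k}=e$ inside a finite parabolic subgroup $W_J$. We must show that $\sG_{i_1}(p)\sG_{i_2}(s_{i_1}p)\cdots=1$. By \eqref{E:trans}, replacing $p$ by $p-\mu$ conjugates this product. The affine Weyl group of $W_J$ is transitive on its alcoves, so we may assume that $|\beta(p)|<1$ for all roots $\beta$ of $W_J$. Then $\sG_i(p)=H_i^{\pm1}$ for $i\in J$, according to the sign of $\alpha_i(p)$. If $p$ lies in the chamber of $W_J$ indexed by $w$, this equals $K_wK_{s_iw}^{-1}$, where $K_w=H_{w^{-1}}^{-1}$. The product therefore telescopes.
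\end{proof}

If $g=s_{i_1}\cdots s_{i_l}t_\mu$ and the word is reduced, then
\begin{equation}\label{E:fact}
\sG(p,g)=\sG_{i_1}(p)\,\sG_{i_2}(s_{i_1}p)\cdots\sG_{i_l}(s_{i_{l-1}}\cdots s_{i_1}p)\,Z^\mu .
\end{equation}
There is one factor for each $\beta\in\Inv(\bar g)$, and it depends only on $\lfloor\beta(p)\rfloor$. So $\sG(\cdot,g)$ extends to a locally constant function off the walls with direction in $\Inv(\bar g)$. Also,
\begin{equation}\label{E:small}
\sG(p,u)=H_u\qquad\text{if $u\in W$ and $0<\beta(p)<1$ for all $\beta\in\Inv(u)$}.
\end{equation}

\begin{lem}\label{L:jump}
Suppose that $p_0$ lies on exactly one wall $M=\{\beta=n\}$, and that $\beta\in\Inv(\bar g)$. Let $p_+$ and $p_-$ be sufficiently close to $p_0$, with $\beta(p_-)<n<\beta(p_+)$. Then
\[
\sG(p_+,g)=\sG(p_-,g)+\xi_M\,\sG(p_0,r_Mg).
\]
\end{lem}

\begin{proof}
The last term is defined because $\beta\notin\Inv(s_\beta\bar g)$. Cut the word in \eqref{E:fact} at the letter belonging to $\beta$. This gives $g=g_1s_ig_2$ with $\beta=g_1\alpha_i$, and $r_Mg=g_1t_{n\alpha_i^\vee}g_2$. For generic $p$,
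\begin{align*}
\sG(p,g)&=\sG(p,g_1)\,\sG_i(g_1^{-1}p)\,\sG(s_ig_1^{-1}p,\,g_2),\\
\sG(p,r_Mg)&=\sG(p,g_1)\,Z^{n\alpha_i^\vee}\,\sG(g_1^{-1}p-n\alpha_i^\vee,\,g_2).
\end{align*}
The outer factors in the first line are constant near $p_0$. They agree there with the outer factors in the second line, since $s_ig_1^{-1}p_0=g_1^{-1}p_0-n\alpha_i^\vee$. The middle factor in the first line jumps by $\xi_MZ^{n\alpha_i^\vee}$.
\end{proof}

\subsection{Elements attached to segments.}
Let $a,b\in V^\circ$ and $x\in\tW$ satisfy $xb-a\in\CT$. Choose $g\in\tW$ with $xb-a\in\bar g\oC$, and put
\begin{equation}\label{E:E}
E(a,x,b)=\sG(a,g)\,\sG(b,x^{-1}g)^{-1}.
\end{equation}
This does not depend on $g$. Indeed, replacing $g$ by $gh$ inserts the factor
\begin{equation}\label{E:insert}
\sG(g^{-1}a,h)\,\sG(g^{-1}xb,h)^{-1}
\end{equation}
in the middle. If $gh$ is another valid choice, then $\bar h$ fixes the dominant vector $g^{-1}xb-g^{-1}a$. Every root in $\Inv(\bar h)$ then takes the same value at the two points in \eqref{E:insert}, so this factor is $1$.

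By \eqref{E:coc}, for all $h\in\tW$ we have
\begin{equation}\label{E:equiv}
E(a,x,b)=\sG(a,h)\,E(h^{-1}a,h^{-1}x,b).
\end{equation}
If $x=ut_\lambda w^{-1}$ and $xb-a\in u\oC$, then
\begin{equation}\label{E:Edec}
E(a,x,b)=\sG(a,u)\,Z^\lambda\,\sG(b,w)^{-1}.
\end{equation}
Note that $\chi(E)\in\Gamma$ for each of these elements $E$. Our normalization is $\hE=\chi(E)E$.

\subsection{Expanding products as sums over fold sequences.}
Let $x,y\in\tW$. A triple $(a,b,c)$ of generic points is \emph{admissible} if no point of the segment $[xb,a]$ lies on two walls, and if
\[
xb-a\in u_1C,\qquad yc-b\in u_2C\qquad\text{for some }u_1,u_2\in W .
\]

\begin{dfn}
Let $\bM=(M_1,\dots,M_k)$, with $k\ge0$, be walls met in this order by the segment from $xb$ to $a$. Put $z_0=xy$, $z_j=r_{M_j}z_{j-1}$ and $z(\bM)=z_k$. We call $\bM$ a \emph{fold sequence} if $z_{j-1}c$ and $a$ lie on the same side of $M_j$ for all $j$. A wall $M\notin\bM$ met by the segment is \emph{skipped} if $z_jc$ and $a$ lie on the same side of $M$, where $j$ is the number of walls of $\bM$ met before $M$. The set of skipped walls is $\Sk(\bM)$.
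\end{dfn}

\begin{prop}\label{P:prod}
Let $(a,b,c)$ be admissible, and put $u_0=u_1^{-1}\bar xu_2$. There are finitely many fold sequences. Each of them has at most $\ell(u_0)$ walls and finitely many skipped walls. Each $M_j$ has its direction in $u_1\Inv(u')$ for some $u'\le u_0$, and $z(\bM)c-a\in u_1u''\oC$ for some $u''\le u_0$. Moreover,
\begin{equation}\label{E:prod}
\hE(a,x,b)\,\hE(b,y,c)=\sum_{\bM}\prod_{M\in\bM}(q_M-1)\prod_{M\in\Sk(\bM)}q_M\cdot\hE(a,z(\bM),c),
\end{equation}
and for each $\bM$,
\begin{equation}\label{E:mono}
\chi\bigl(E(a,x,b)E(b,y,c)\bigr)=\chi\bigl(E(a,z(\bM),c)\bigr)\prod_{M\in\bM}\sv_M\prod_{M\in\Sk(\bM)}\sv_M^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $p(t)=u_1^{-1}((1-t)xb+ta)$ for $0\le t\le1$. Then $p(0)-p(1)\in C$, so every positive root decreases along $p$. The point $p(t)$ is generic for all but countably many $t$, and for these we write $E_z(t)=E(p(t),z,c)$ whenever it is defined. By \eqref{E:E} and \eqref{E:equiv},
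\begin{align*}
E(a,x,b)E(b,y,c)&=\sG(a,u_1)\,E_{u_1^{-1}xy}(0),\\
E(a,u_1z,c)&=\sG(a,u_1)\,E_z(1).
\end{align*}
So we must follow $E_z(t)$ from $t=0$ to $t=1$.

Suppose that $zc-p(t_0)\in\CT$. By convexity, $zc-p(t)\in\CT$ for all $t\ge t_0$. Let $u(z,t)$ be the shortest element with $zc-p(t)\in u(z,t)\oC$. The set $\Inv(u(z,t))$ shrinks as $t$ grows. Hence $u(z,t)$ takes finitely many values and decreases in the Bruhat order. Initially, $u(u_1^{-1}xy,0)=u_0$.

Let $t_1\ge t_0$, and let $g$ be any element with $zc-p(t_1)\in\bar g\oC$. We claim that
\begin{equation}\label{E:local}
E_z(t)=\sG(p(t),g)\,\sG(c,z^{-1}g)^{-1}\qquad\text{for $t\ge t_0$ near $t_1$}.
\end{equation}
For such $t$, the closed chamber $u(z,t)\oC$ contains $zc-p(t_1)$. So $u(z,t)=gh$, where $\bar h$ fixes the dominant vector $g^{-1}zc-g^{-1}p(t_1)$. The roots in $\Inv(\bar h)$ take equal values at $g^{-1}zc$ and $g^{-1}p(t_1)$, and these values are not integers since $c$ is generic. Only finitely many $h$ occur. Hence $\sG(g^{-1}p(t),h)=\sG(g^{-1}zc,h)$ for $t$ near $t_1$. As in \eqref{E:insert}, this proves the claim.

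Take $g=u:=u(z,t_1)$ in \eqref{E:local}. It shows that $E_z$ is constant near $t_1$, unless $p(t_1)$ lies on a wall $M=\{\beta=n\}$ with $\beta\in\Inv(u)$. For $\beta>0$ this condition says that $\beta(zc)<n$, that is, $zc$ lies on the same side of $M$ as $p(1)$. Call such a wall active for $z$. There are finitely many of them, since their directions lie in $\Inv(u(z,t_0))$ and the segment is bounded.

Let $M$ be active for $z$ at time $t_1$. Then $r_Mzc-p(t_1)=s_\beta(zc-p(t_1))$ lies in $s_\beta u\oC$. Apply Lemma~\ref{L:jump}, and then \eqref{E:local} to the pair $(r_Mz,r_Mu)$. We obtain
\begin{equation}\label{E:cross}
E_z(t_1-)=E_z(t_1+)+\xi_M\,E_{r_Mz}(t_1+).
\end{equation}
Furthermore, $u(r_Mz,t_1)\le s_\beta u<u$.

Apply $\chi$ to \eqref{E:cross}. The result has the form $m_1+\sv_M^{-1}m_3=m_2+\sv_Mm_3$, where $m_1,m_2,m_3\in\Gamma$ come from the three terms in order. Since $\Gamma$ is a basis of $R$, this forces $m_1=\sv_Mm_3=\sv_M^2m_2$. Therefore
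\begin{equation}\label{E:crossn}
\hE_z(t_1-)=q_M\,\hE_z(t_1+)+(q_M-1)\,\hE_{r_Mz}(t_1+).
\end{equation}
Now iterate \eqref{E:crossn}. Each fold strictly lowers $u(z,t)$, so the process ends after finitely many steps, and all the elements $u(z,t)$ that occur are at most $u_0$. Applying $u_1$ returns us to the original segment, and all the assertions follow.
\end{proof}

\subsection{Main formula.}
We now move the three points close to the origin.

\begin{lem}\label{L:adapt}
Let $x,y\in\WT$ have minimal decompositions $(u_1,\lambda_1,w_1)$ and $(u_2,\lambda_2,w_2)$. Choose $c$, then $b$, then $a$ in $C$, each sufficiently close to $0$ and outside a set of measure zero. Then $(a,b,c)$ is admissible, $E(a,x,b)=H_x$ and $E(b,y,c)=H_y$. For every fold sequence $\bM$:
\begin{enumerate}
\item[\rm(1)] $z(\bM)\in\WT$ and $E(a,z(\bM),c)=H_{z(\bM)}$;
\item[\rm(2)] $z(\bM)$ has a standard decomposition $(u,\nu,w)$ with $u_1^{-1}u\le w_1^{-1}u_2$;
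\item[\rm(3)] each $M_j$ separates $xC_0$ from both $C_0$ and $z_{j-1}C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the minimality of $w_2$, we have $\lambda_2+w_2^{-1}c\in C$ for small $c\in C$. Hence $yc-b\in u_2C$ for sufficiently small $b$. In the same way, $xb-a\in u_1C$ for small $b$ and sufficiently small $a$. For fixed generic $b$, the points $a$ for which $[xb,a]$ meets the intersection of two walls lie in countably many hyperplanes. This gives admissibility, with $u_0=w_1^{-1}u_2$. The formulas for $H_x$ and $H_y$ follow from \eqref{E:Edec} and \eqref{E:small}.

Let $z=z(\bM)$. Choose $u$ with $zc-a\in u\oC$ and $u_1^{-1}u\le u_0$, and write $z=ut_\nu w^{-1}$. By Proposition~\ref{P:prod}, the directions of the $M_j$ and the elements $\bar z_j$, $u$ and $w$ lie in finite sets that do not depend on $a,b,c$. We may therefore assume that the following numbers are less than $1/2$ in absolute value:
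\begin{itemize}
\item the values at $a$ and $c$ of the roots in $\Inv(u)\cup\Inv(w)$ and of the roots $u\alpha_i$, $w\alpha_i$;
\item $\beta(a)$, $\beta(\bar xb)$ and $\beta(\bar z_{j-1}c)$, where $\beta$ is the direction of $M_j$.
\end{itemize}
The second condition gives (3).

The vector $u^{-1}(zc-a)=\nu+w^{-1}c-u^{-1}a$ is dominant. By the first condition $\alpha_i(\nu)>-1$ for all $i$, so $\nu$ is dominant. If $\beta>0$, $\beta(\nu)=0$ and $w\beta<0$, then $(u\beta)(a)\le(w\beta)(c)<0$, so $u\beta<0$. Thus $(u,\nu,w)$ is standard, which is (2). Finally, (1) follows from \eqref{E:Edec}, \eqref{E:small} and Proposition~\ref{P:L}(1).
\end{proof}

From now on, fold sequences are taken with respect to such a triple.

\begin{thm}\label{T:prod}
For all $x,y\in\WT$,
\begin{equation}\label{E:main}
T_xT_y=\sum_{\bM}\ \prod_{M\in\bM}(q_M-1)\prod_{M\in\Sk(\bM)}q_M\cdot T_{z(\bM)} .
\end{equation}
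Hence $N_{x,y}^z\in\BZ_{\ge0}[q_i-1,\,q_i'-1:i\in I]$. Each fold sequence satisfies $xy=z_0<z_1<\dots<z_k$ and
\begin{equation}\label{E:len}
\ell(x)+\ell(y)-\ell(z(\bM))=\#\bM+2\,\#\Sk(\bM).
\end{equation}
\end{thm}

\begin{proof}
Combine Proposition~\ref{P:prod} with Lemma~\ref{L:adapt}(1). Positivity follows by writing $q_M=(q_M-1)+1$. The total degree of $\chi(H_x)$ is $\ell(x)$, so \eqref{E:mono} gives \eqref{E:len}. An initial part of a fold sequence is a fold sequence, so each $z_j$ lies in $\WT$. Lemma~\ref{L:adapt}(3) then gives $z_{j-1}<z_j$.
\end{proof}

\subsection{The limit $q\to0$.}
Exactly one fold sequence has no skipped wall. It is obtained by folding at every active wall, and we call it \emph{greedy}. Let $x*y$ be its final element.

\begin{thm}\label{T:dem}
The $\BZ[q_i,q_i']$-span of the $T_x$, $x\in\WT$, is an algebra. Modulo the ideal generated by all the $q_i$ and $q_i'$,
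\[
T_xT_y\equiv(-1)^{\ell(x)+\ell(y)-\ell(x*y)}\,T_{x*y}.
\]
The element $x*y$ does not depend on $a,b,c$, and $(\WT,*)$ is a monoid.
\end{thm}

\begin{proof}
In \eqref{E:main}, a term with a skipped wall vanishes when the parameters are $0$. The greedy term has coefficient $(-1)^{\#\bM}$, and \eqref{E:len} identifies this sign. The remaining assertions follow because the quotient is an associative algebra with basis $\{T_x\}$ and unit $T_e$.
\end{proof}

\section{Demazure product via the quantum Bruhat graph.}

\subsection{Defects.}
Put $\df(x,y)=\ell(x)+\ell(y)-\ell(x*y)$. By \eqref{E:len}, this is the number of walls in the greedy sequence. So it is nonnegative, and if it is zero then $x*y=xy$. By associativity,
\begin{equation}\label{E:def}
\df(x,y)+\df(x*y,z)=\df(y,z)+\df(x,y*z).
\end{equation}

\begin{lem}\label{L:def}
Let $x,y\in\WT$.
\begin{enumerate}
\item[\rm(1)] If $x$ and $y$ have length positive decompositions $(u,\lambda,m)$ and $(m,\mu,w)$, then $\df(x,y)=0$.
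\item[\rm(2)] If $(u,\nu,w)$ is a length positive decomposition of $x*y$, then the decomposition of $x$ with first entry $u$ is length positive.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The decomposition $(u,\lambda+\mu,w)$ of $xy$ shows that $\ell(xy)\ge\ell(x)+\ell(y)$. By \eqref{E:len}, the empty fold sequence has no skipped wall, so it is greedy.

(2) Let $(M_1,\dots,M_k)$ be the greedy sequence, and put $y_j=x^{-1}z_j$. By Lemma~\ref{L:adapt}(3), the wall $x^{-1}M_j$ separates $C_0$ from $y_{j-1}C_0$, and its reflection sends $y_{j-1}$ to $y_j$. By Proposition~\ref{P:L}(4) and (2), every decomposition of $y_k$ has $L\le\ell(y)-k$. Write $x=ut_\lambda m^{-1}$. Then $y_k=mt_{\nu-\lambda}w^{-1}$, and
\[
\ell(x)+\ell(y)-k=L(u,\nu,w)=L(u,\lambda,m)+L(m,\nu-\lambda,w).
\]
Hence $L(u,\lambda,m)\ge\ell(x)$, and Proposition~\ref{P:L}(2) applies.
\end{proof}

\subsection{Very dominant translations.}
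``Sufficiently dominant'' will mean that all the values of the simple roots are sufficiently large.

\begin{prop}\label{P:reg}
Let $w,u\in W$, and let $\eta$ be the weight of a shortest path from $w$ to $u$ in $\QBG(W)$. For sufficiently dominant $\Lambda,\Lambda'\in Y$,
\[
(t_\Lambda w^{-1})*(ut_{\Lambda'})=t_{\Lambda+\Lambda'-\eta},\qquad
\df(t_\Lambda w^{-1},ut_{\Lambda'})=d(w\Rightarrow u).
\]
In particular, all shortest paths from $w$ to $u$ have the same weight $\wt(w\Rightarrow u)$.
\end{prop}

\begin{proof}
Put $d=d(w\Rightarrow u)$. We shall rearrange a shortest path until it becomes the greedy sequence.

\emph{Paths as chains of reflections.}
For $g=\bar gt_{-\nu}\in\tW$, put $L(g)=\ell(\bar g)-2\rho(\nu)$. Let $\phi$ be an affine root which is positive on $C_0$ and whose linear part is negative on $\bar gC$, and let $M$ be its wall. We call $g\rightsquigarrow r_Mg$ a \emph{step} with label $\phi$. By \eqref{E:side}, the labels of steps from $g$ are the functions $\phi=n-\bar g\gamma$ with $\gamma>0$ and $n\ge[\bar g\gamma>0]$. For such a label, $r_Mg=\bar gs_\gamma t_{-\nu-n\gamma^\vee}$.

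By Proposition~\ref{P:L}(3), a step lowers $L$ by at least $1$. It lowers $L$ by exactly $1$ if and only if $\bar gs_\gamma\to\bar g$ is an edge of weight $n\gamma^\vee$. In view of \eqref{E:path}, the paths from $w$ to $u$ with $d$ edges and weight $\eta$, read backwards, are the same as the chains
\begin{equation}\label{E:chain}
u=g_0\rightsquigarrow g_1\rightsquigarrow\dots\rightsquigarrow g_d=wt_{-\eta}.
\end{equation}
There are finitely many such chains. Their labels $\phi_1,\dots,\phi_d$ satisfy $\phi_j(0)\in\{0,1\}$. Consecutive labels have independent linear parts, since a shortest path does not revisit a vertex.

Put $x=t_\Lambda w^{-1}$ and $y=ut_{\Lambda'}$. Assume that $\alpha_i(\Lambda)\ge2$ for all $i$. Take $\Lambda'$ regular dominant and so large that $\Lambda+\Lambda'-\eta$ is dominant and $\phi_j(g_{j-1}\Lambda')<0$ in every chain. Choose $a,b,c$ as in Lemma~\ref{L:adapt}, and put $A=x^{-1}a=w(a-\Lambda)$. Then $b-A\in wC$. We take the points so small that, in every chain,
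\begin{equation}\label{E:signs}
\phi_j(b)>0,\qquad\phi_j(g_{j-1}t_{\Lambda'}c)<0,\qquad\phi_d(A)<0 .
\end{equation}
The last inequality can be achieved because $\bar\phi_d$ is positive on $wC$, so that $\phi_d(-w\Lambda)\le1-2$. One more smallness condition on $b$ is imposed below.

For $\phi(b)>0$, put $\kappa(\phi)=\phi(A)/\phi(b)$. The segment from $b$ to $A$ meets the wall of $\phi$ exactly when $\kappa(\phi)<0$, and it meets such walls in order of increasing $\kappa$. Choose a chain \eqref{E:chain} for which $(\kappa(\phi_1),\dots,\kappa(\phi_d))$ is lexicographically minimal.

\emph{This sequence is weakly increasing.}
Suppose that $\kappa(\phi)>\kappa(\psi)$, where $\phi=\phi_j$ and $\psi=\phi_{j+1}$. The two walls intersect, so their reflections generate a group $W'$ which maps isomorphically onto a dihedral reflection subgroup of $W$. This subgroup is a Coxeter group and acts simply transitively on its chambers in $\CT$ \cite{Dy1}. Let $\Psi$ be the set of affine roots whose reflections lie in $W'$. Each of them is a linear combination of $\phi$ and $\psi$.

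Consider the linear form $f=\bar\psi/\psi(b)-\bar\phi/\phi(b)$. It is negative on $\bar g_jC$, where $\bar\phi>0>\bar\psi$. At the point $b-A\in wC$ it takes the value $\kappa(\phi)-\kappa(\psi)>0$. So $f$ vanishes at a point $p$ of a segment from $b-A$ to a point of $\bar g_jC$. Choosing that endpoint generically, we may assume that $\bar\phi(p)$ and $\bar\psi(p)$ are not both zero. Then there is $\theta\ne0$ with
\[
\bar\omega(p)=\theta\,\omega(b)\qquad\text{for all }\omega\in\Psi .
\]
Let $K$ be the chamber of $W'$ containing $p$. The roots of $\Psi$ that are positive at $b$ are those whose linear part has the sign of $\theta$ on $K$.

Only finitely many chambers of $W'$ meet the convex hull of $wC\cup\bar g_jC$, and $K$ is one of them. We require $b$ to be so small that $(0,b]$ meets no wall of a root in $\Psi$ whose linear part bounds one of these chambers. Over all chains and all $j$, this is a finite set of conditions, and they do not depend on $a,b,c$. They ensure that every root of $\Psi$ has the same sign on $C_0$ as at $b$.

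Give $W'$ the simple reflections determined by $K$. Identify the coset $W'g_j$ with $W'$ by sending the element $g$ with $\bar gC\subset K$ to the identity. The steps with labels in $\Psi$ are then the edges of the Bruhat graph of $W'$. They all point down if $\theta>0$, and they all point up if $\theta<0$. On the roots of $\Psi$ that are positive at $b$, the function $\kappa$ is a nonconstant ratio of two linear forms with positive denominator. It is therefore strictly monotone in the angle, and it defines a reflection order.

Since $L(g_{j-1})-L(g_{j+1})=2$, no chain of more than two steps joins these elements. So $g_{j-1},g_j,g_{j+1}$ is a maximal chain in a Bruhat interval of length two. Such an interval has two maximal chains. Read from either end, the one with the smaller first label is increasing \cite{Dy2}; in a dihedral group this is seen by inspection. Our chain is decreasing, so the other one has a smaller first label. Substituting it in \eqref{E:chain} contradicts minimality.

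\emph{Conclusion.}
By \eqref{E:signs}, we now have $\kappa(\phi_1)\le\dots\le\kappa(\phi_d)<0$. So the segment from $b$ to $A$ meets all $d$ walls. By admissibility, consecutive walls are met at different points. By \eqref{E:signs} again, the images of these walls under $x$ form a fold sequence for $(x,y)$, with $z_j=xg_jt_{\Lambda'}$. Its final element is $t_{\Lambda+\Lambda'-\eta}$. By \eqref{E:path}, this element has length
\[
2\rho(\Lambda+\Lambda'-\eta)=\ell(x)+\ell(y)-d .
\]
Equation \eqref{E:len} shows that there is no skipped wall. The sequence is therefore greedy.
\end{proof}

\subsection{Arbitrary elements.}

\begin{thm}\label{T:qbg}
Let $x,y\in\WT$. Choose length positive decompositions $(u_1,\lambda_1,w_1)$ of $x$ and $(u_2,\lambda_2,w_2)$ of $y$ for which $d(w_1\Rightarrow u_2)$ is minimal. Then $\df(x,y)=d(w_1\Rightarrow u_2)$, and
\begin{equation}\label{E:qbg}
x*y=u_1\,t_{\lambda_1+\lambda_2-\wt(w_1\Rightarrow u_2)}\,w_2^{-1}.
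\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1. For any two length positive decompositions, $\df(x,y)\le d(w_1\Rightarrow u_2)$. If equality holds, then so does \eqref{E:qbg}.}

Put $x_0=t_\Lambda u_1^{-1}$ and $y_0=w_2t_\Lambda$, with $\Lambda$ sufficiently dominant. By Lemma~\ref{L:def}(1), we have $x_0*x=t_{\Lambda+\lambda_1}w_1^{-1}$ and $y*y_0=u_2t_{\lambda_2+\Lambda}$, both with defect zero. Proposition~\ref{P:reg} gives
\[
x_0*(x*y)*y_0=t_{2\Lambda+\lambda_1+\lambda_2-\wt(w_1\Rightarrow u_2)} .
\]
Computing the length of this element in two ways, we get
\[
d(w_1\Rightarrow u_2)=\df(x,y)+\df(x_0,x*y)+\df(x_0*x*y,\,y_0).
\]
This proves the inequality. In the case of equality the last two defects vanish, so $x_0*(x*y)*y_0=x_0(x*y)y_0$. This gives \eqref{E:qbg}.

\emph{Step 2. Let $x\in\WT$ and $w\in W$. There is a finite set of length positive decompositions of $x$ with the following property. For every sufficiently dominant $\Lambda$, one of them, $(u_1,\lambda_1,w_1)$, satisfies}
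\[
\df(x,wt_\Lambda)=d(w_1\Rightarrow w),\qquad x*(wt_\Lambda)=u_1t_{\lambda_1+\Lambda-\wt(w_1\Rightarrow w)} .
\]

Put $y_0=wt_\Lambda$, with $\Lambda$ regular dominant. By Lemma~\ref{L:adapt}(2), the element $x*y_0$ has a standard decomposition whose first entry $u_1$ lies in a finite set independent of $\Lambda$. By Lemma~\ref{L:def}(2), the corresponding decomposition $(u_1,\lambda_1,w_1)$ of $x$ is length positive. Put $x_0=t_\Lambda u_1^{-1}$. Lemma~\ref{L:def}(1) gives $\df(x_0,x)=\df(x_0,x*y_0)=0$. So by \eqref{E:def},
\[
\df(x,y_0)=\df(t_{\Lambda+\lambda_1}w_1^{-1},\,wt_\Lambda).
\]
Only finitely many pairs $(\lambda_1,w_1)$ occur. Hence, by Proposition~\ref{P:reg}, this equals $d(w_1\Rightarrow w)$ for sufficiently dominant $\Lambda$. The second formula follows from Step 1.

\emph{Step 3. Some pair of length positive decompositions has $d(w_1\Rightarrow u_2)\le\df(x,y)$.}

Let $(u,\nu,w)$ be a length positive decomposition of $x*y$, and put $y_0=wt_\Lambda$ with $\Lambda$ sufficiently dominant. Then $\df(x*y,y_0)=0$, so \eqref{E:def} gives $\df(x,y)\ge\df(x,y*y_0)$. Apply Step 2 to $y$. It gives $y*y_0=u_2t_{\Lambda'}$, where $u_2$ is the first entry of a length positive decomposition of $y$. Both $u_2$ and $\Lambda'-\Lambda$ lie in finite sets independent of $\Lambda$. We may therefore apply Step 2 again, to $x$ and $u_2$. This gives $\df(x,y*y_0)=d(w_1\Rightarrow u_2)$ for a length positive decomposition of $x$.

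Steps 1 and 3 together prove the theorem.
\end{proof}

\appendix

\section{The $\widehat{SL}_2$ case.}\label{A:ex}

Let $I=\{0,1\}$ and $\alpha_0(\alpha_1^\vee)=\alpha_1(\alpha_0^\vee)=-2$. Set all parameters equal to $q$, and write $\xi$ for $\xi_M$.

\subsection{Weights.}
Here $\ell(s_\gamma)=\rho(\gamma^\vee)$ for all $\gamma\in\Delta^+$. So the only edges of nonzero weight are those that delete the last letter of a reduced word. Let $w=s_{i_1}\cdots s_{i_l}$ be reduced, and let $k$ be maximal with $s_{i_1}\cdots s_{i_k}\le u$. A shortest path deletes $l-k$ letters and then ascends to $u$. Thus
\[
\wt(w\Rightarrow u)=\alpha_{i_{k+1}}^\vee+\dots+\alpha_{i_l}^\vee .
\]

\subsection{An example at level one.}
Let $\Lambda\in Y$ satisfy $\alpha_0(\Lambda)=1$ and $\alpha_1(\Lambda)=0$. Put $\mu=s_0\Lambda$, $x=t_\Lambda s_0s_1s_0$ and $y=t_\Lambda$. The length positive decompositions of $x$ are
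\[
(e,\Lambda,s_0s_1s_0),\qquad(s_0,\mu,s_0s_1),\qquad(s_1,\Lambda,s_0s_1s_0s_1),
\]
and those of $y$ are $(e,\Lambda,e)$ and $(s_1,\Lambda,s_1)$. The minimal distance is $d(s_0s_1\Rightarrow e)=2$, with weight $\alpha_0^\vee+\alpha_1^\vee$. Theorem~\ref{T:qbg} gives $x*y=s_0t_\nu$, where $\nu=2\mu-\alpha_1^\vee$.

We check this directly. Relation \eqref{E:bern} gives $Z^\Lambda=H_0Z^\mu H_0$ and $H_1^{-1}Z^\mu=Z^{s_1\mu}H_1+\xi Z^{\mu-\alpha_1^\vee}$. Put $\nu'=2\mu-2\alpha_1^\vee$. Both $\nu$ and $\nu'$ are dominant, and $\alpha_0(\nu)=\alpha_1(\nu')=0$. Hence
\[
H_xH_y=H_0Z^\mu H_1^{-1}Z^\mu H_0=H_0H_1Z^{\nu'}(H_0^{-1}+\xi)+\xi(1+\xi H_0)Z^\nu .
\]
In the double coset basis this reads
\[
T_xT_y=q^2\,T_{xy}+q(q-1)\bigl(T_{s_0s_1t_{\nu'}}+T_{t_\nu}\bigr)+(q-1)^2\,T_{s_0t_\nu},
\]
which reduces to $T_{s_0t_\nu}$ at $q=0$.

\section{Proof of Proposition~\ref{P:L}.}\label{A:L}

\subsection{Proof of (1).}
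Let $(u,\lambda,w)$ be standard, and let $W_J$ be the stabilizer of $\lambda$. Write $u=u^Ju_J$ and $w=w^Jw_J$, with $u_J,w_J\in W_J$ and $u^J,w^J$ minimal in their cosets. By \eqref{E:LP}, every positive root of $W_J$ made negative by $w_J$ is also made negative by $u_J$. Hence $\ell(u_J)=\ell(u_Jw_J^{-1})+\ell(w_J)$, and so $H_{u_J}H_{w_J}^{-1}=H_{u_Jw_J^{-1}}$. By \eqref{E:bern}, $Z^\lambda$ commutes with $H_j$ for $j\in J$. Therefore
\[
H_uZ^\lambda H_w^{-1}=H_{uw_J^{-1}}\,Z^\lambda\,H_{w^J}^{-1},
\]
and $(uw_J^{-1},\lambda,w^J)$ is the minimal decomposition. The statement about $L$ follows by applying $\chi$ and taking total degrees.

\subsection{Proof of (2).}
For $\beta\in\Delta$, let $n(\beta)$ be the left-hand side of \eqref{E:LP}. Note that $n(-\beta)=-n(\beta)$. Put $N=\sum_{\beta>0}\max(0,-n(\beta))$.

Replace $(u,\lambda,w)$ by $(us_i,s_i\lambda,ws_i)$. This changes $L$ by $-2n(\alpha_i)$. It replaces the function $n$ by $n\circ s_i$, so it changes $N$ by $n(\alpha_i)$. Thus $L+2N$ is unchanged. These moves connect all decompositions of $x$, and $N=0$ for a standard one. Hence $L+2N=\ell(x)$ for every decomposition, which proves (2).

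\subsection{Proof of (3).}
We first show that $\ell(s_\gamma)\le2\rho(\gamma^\vee)-1$. This is clear for simple $\gamma$. Otherwise, choose $i$ with $\alpha_i(\gamma^\vee)>0$. Then $s_i\gamma$ is positive, $\rho(s_i\gamma^\vee)\le\rho(\gamma^\vee)-1$, and $\ell(s_\gamma)\le\ell(s_{s_i\gamma})+2$. The bound follows by induction.

If $u\gamma<0$, then $\ell(u)-\ell(us_\gamma)\ge1$ and $n\ge0$. The inequality holds, and equality means that $n=0$ and $\ell(u)=\ell(us_\gamma)+1$. If $u\gamma>0$, then $\ell(u)-\ell(us_\gamma)\ge1-2\rho(\gamma^\vee)$ and $n\ge1$. Again the inequality holds, and equality means that $n=1$ and $\ell(u)=\ell(us_\gamma)+1-2\rho(\gamma^\vee)$. These are the two kinds of edges.

\subsection{Proof of (4).}
Let $(u,\nu,w)$ be a decomposition of $g'=r_Mg$, and write $M=\{u\gamma=n\}$ with $\gamma>0$. The function $u\gamma-n$ has the same sign on $C_0$ and on $g'C_0$.

If this sign is positive, then $-n\ge[us_\gamma\gamma>0]$ by \eqref{E:side}. Now $(us_\gamma,\nu-n\gamma^\vee,w)$ is a decomposition of $g$, and (3) applied to $us_\gamma$ shows that $L$ increases by at least $1$.

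If the sign is negative, put $n'=n-\gamma(\nu)$. Then $(u\gamma-n)\circ g'=w\gamma-n'$ is negative on $C_0$, so $n'\ge[w\gamma>0]$. Now $(u,\nu+n'\gamma^\vee,ws_\gamma)$ is a decomposition of $g$, and (3) applied to $w$ shows that $L$ increases by at least $1$. \qed

\end{document}
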